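\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\powerset}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Weak Vop\v{e}nka's Principle fails if and only if every ordered class fully embeds into graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak Vop\v{e}nka's Principle forbids a full embedding of one ordered class, the reversed ordinals, into the category of graphs. Wilson proved that it is strictly weaker than Vop\v{e}nka's Principle, that it does not change when uniqueness of homomorphisms is dropped, and that it is equivalent to ``Ord is Woodin.'' We treat all ordered classes at once. If Weak Vop\v{e}nka's Principle fails, then every one of them fully embeds into graphs. If only Vop\v{e}nka's Principle is assumed to fail, then uniqueness of homomorphisms can still be arranged for every ordered class represented by graphs, and a large cardinal criterion determines which classes these are. We deduce a characterization of the categories that fully embed into graphs, valid whenever Vop\v{e}nka's Principle fails, and an extension of the Hedrl\'{\i}n--Ku\v{c}era theorem under an optimal hypothesis.
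\end{abstract}

\maketitle

\section{Introduction}

By a \emph{graph} we mean a set of vertices with an arbitrary binary relation, called adjacency. Graphs and adjacency-preserving maps (\emph{homomorphisms}) form a category $\Gra$. We write $G \to H$ when there is at least one homomorphism from $G$ to $H$. This relation is a preorder on the class of graphs, the \emph{homomorphism order}.

A preordered class $P$ can be represented by graphs in two senses. An \emph{order embedding} of $P$ is a family of graphs $\langle G_p : p \in P\rangle$ such that $G_p \to G_q$ if and only if $p \le q$. It is a \emph{full embedding} if, in addition, there is never more than one homomorphism from $G_p$ to $G_q$. More generally, a full embedding of a category is a full and faithful functor from that category to $\Gra$.

\emph{Vop\v{e}nka's Principle} (VP) asserts that every discrete full subcategory of $\Gra$ is small. Ad\'{a}mek, Rosick\'{y}, and Trnkov\'{a} \cite{ART} showed that it holds exactly when the class $\Ord$ of ordinals has no full embedding. Reversing the order, they introduced \emph{Weak Vop\v{e}nka's Principle} (WVP), according to which $\Ord^\op$ has no full embedding. \emph{Semi-Weak Vop\v{e}nka's Principle} (SWVP), due to Ad\'{a}mek and Rosick\'{y} \cite{ARInj}, says that $\Ord^\op$ does not even have an order embedding.

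Wilson \cite{WilWeak} proved that WVP and SWVP are equivalent, and that they are strictly weaker than VP relative to the consistency of a supercompact cardinal. He then showed \cite{WilStrength} that both are equivalent to the large cardinal principle ``Ord is Woodin.'' Bagaria and Wilson \cite{BagWil} refined this result level by level for definable classes. Further equivalents of WVP have since been found in homotopy theory \cite{CasGut} and in abstract model theory \cite{OsiWil}.

We will determine what happens when $\Ord^\op$ is replaced by an arbitrary preordered class. As in \cite{WilWeak, WilStrength}, our base theory is GB + AC: G\"odel--Bernays set theory with choice for sets but without global choice. Our first result strengthens the equivalence of WVP and SWVP. A counterexample to SWVP yields a full embedding not just of $\Ord^\op$, but of every preordered class.

\begin{thm}[GB + AC]\label{thm:universal}
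The following statements are equivalent.
\begin{enumerate}
\item WVP fails.
\item SWVP fails.
\item Every preordered class has a full embedding.
\end{enumerate}
\end{thm}

Classes of structures that are universal for ordered classes go back to Hedrl\'{\i}n \cite{Hed}. Ne\v{s}et\v{r}il \cite{Nes} studied the representation of ordered classes by set systems and by relations, and connected the latter with variants of VP. To our knowledge that work concerns order embeddings only. We claim no novelty for the order embeddings implicit in Theorem \ref{thm:universal}; the point is that they can be made full.

In fact, making an order embedding full requires only the failure of VP. The next theorem therefore also applies in the models of \cite{WilWeak} that separate WVP from VP.

\begin{thm}[GB + AC]\label{thm:unique}
The following statements are equivalent.
\begin{enumerate}
\item VP fails.
\item There is a functor $F : \Gra \to \Gra$ such that there is exactly one homomorphism from $F(G)$ to $F(H)$ if $G \to H$, and there is none otherwise.
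\item Every preordered class that has an order embedding has a full embedding.
\item Some partially ordered proper class has a full embedding.
\end{enumerate}
\end{thm}

The equivalence of (1) and (4) is essentially known (see \cite[Chapter 6]{ARBook}), and the new statements are (2) and (3). The equivalence of WVP and SWVP corresponds to the instance $P = \Ord^\op$ of (3).

It remains to decide which classes have order embeddings. For an elementary embedding $j : V \to M$, where $M$ is always taken to be a transitive class, and for a class $A$, let $j(A) = \bigcup_{\alpha \in \Ord} j(A \cap V_\alpha)$. Given a preordered class $P$, we say that \emph{Ord is $P$-Woodin} if for every class function $A$ with domain $P$ there are an elementary embedding $j : V \to M$ and elements $p,q \in P$ such that
\[ j(A)(q) = A(q), \qquad j(p) \le_{j(P)} q, \qquad p \not\le_P q.\]
For $P = \Ord^\op$ this is a restatement of ``Ord is Woodin'' (Remark \ref{rem:Woodin}), so the following theorem extends the main result of \cite{WilStrength}.

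\begin{thm}[GB + AC]\label{thm:criterion}
A preordered class $P$ has an order embedding if and only if Ord is not $P$-Woodin.
\end{thm}

The three theorems combine to describe the gap between the two principles.

\begin{cor}[GB + AC]\label{cor:gap}
Let $P$ be a partially ordered proper class. Then $P$ has no full embedding if and only if VP holds or Ord is $P$-Woodin. Moreover,
\[ \mathrm{VP} \implies \text{$P$ has no full embedding} \implies \mathrm{WVP}.\]
\end{cor}

Thus VP is the strongest and WVP is the weakest of all the principles obtained by forbidding a full embedding of a partially ordered proper class.

We will also pass from preorders to arbitrary categories, whose hom-sets we always assume to be sets. A faithful functor $U : \mathscr{K} \to \Set$ will be called \emph{closed} if the following holds: whenever a function $h : UX \to UY$ agrees on each finite subset of $UX$ with some function of the form $Uf$, where $f : X \to Y$, the function $h$ is itself of this form. The \emph{type preorder} $P_U$ consists of all pairs $\langle X,a\rangle$ where $X$ is an object and $a$ is a finite sequence from $UX$. We put $\langle X,a\rangle \le \langle Y,b\rangle$ if $Uf \circ a = b$ for some $f : X \to Y$.

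\begin{thm}[GB + AC]\label{thm:categories}
\leavevmode
\begin{enumerate}
\item If VP fails, then a category has a full embedding if and only if it has a closed faithful functor $U$ to $\Set$ such that Ord is not $P_U$-Woodin.
\item WVP fails if and only if the categories with a full embedding are exactly the categories with a closed faithful functor to $\Set$.
\end{enumerate}
\end{thm}

This complements the known answer under VP, where the categories with a full embedding are those with a small dense subcategory \cite[Chapter 6]{ARBook}.

A category is \emph{concretizable} if it has some faithful functor to $\Set$. The Hedrl\'{\i}n--Ku\v{c}era theorem (see \cite{PulTrn}) says that if the measurable cardinals form a set, then every concretizable category has a full embedding. Ku\v{c}era and Pultr \cite{KucPul} showed that the hypothesis is necessary. We will show that it can be imposed on the hom-sets of the category instead of on the universe, precisely when WVP fails. Let us say that a category has \emph{nonmeasurable hom-sets} if for every object $Y$ there is an infinite cardinal $\mu$ such that, for every object $X$, all $\mu$-complete ultrafilters on $\Hom(X,Y)$ are principal. For example, it suffices that for each $Y$ the cardinalities of the sets $\Hom(X,Y)$ are bounded.

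\begin{thm}[GB + AC]\label{thm:HK}
WVP fails if and only if every concretizable category with nonmeasurable hom-sets has a full embedding.
\end{thm}

If the measurable cardinals form a set, then every category has nonmeasurable hom-sets, and WVP fails by \cite{ART}. So Theorem \ref{thm:HK} contains the Hedrl\'{\i}n--Ku\v{c}era theorem, and for $\Ord^\op$ it gives a conclusion that this older theorem cannot reach in the presence of a proper class of measurable cardinals.

Section \ref{sec:tree} contains the main construction, from which Theorems \ref{thm:universal} and \ref{thm:unique} are derived in Section \ref{sec:preorders}. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorems \ref{thm:categories} and \ref{thm:HK} in Section \ref{sec:categories}.

\section{A tree of structures}\label{sec:tree}

By a theorem of Hedrl\'{\i}n and Pultr \cite{HedPul}, the category of structures and homomorphisms for any countable finitary relational signature has a full embedding. We will therefore use such structures in place of graphs without further comment. Constants and (partial) operations are regarded as relations.

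We will often form disjoint unions. Call a nonempty structure \emph{connected} if it is not a disjoint union of two nonempty structures. A homomorphism from a disjoint union of connected structures to another disjoint union amounts to a choice, for each summand of the source, of a summand of the target and a homomorphism into it.

Call a sequence of graphs $\langle D_\alpha : \alpha \in \Ord\rangle$ \emph{bad} if $D_\alpha \not\to D_\beta$ whenever $\alpha < \beta$. Every counterexample to SWVP is bad, and we have the following standard observation.

\begin{lem}\label{lem:bad}
If VP fails, then there is a bad sequence.
\end{lem}
\begin{proof}
Let $\mathscr{D}$ be a large discrete full subcategory of $\Gra$. Its objects are nonempty, since the empty graph maps to every graph. Enumerate the ranks of its objects in increasing order. Let $D_\alpha$ be the disjoint union of all objects having the $\alpha^{\text{th}}$ rank, expanded by the relation of belonging to the same summand. If $\alpha \ne \beta$, then a homomorphism from $D_\alpha$ to $D_\beta$ would restrict to a homomorphism between two different objects of $\mathscr{D}$.
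\end{proof}

For the rest of this section, fix a bad sequence $\langle D_\alpha : \alpha \in \Ord\rangle$. For an ordinal $\beta$ let $\beta^* = \max(\beta, \rank(D_\beta)) + 1$, and let
\[\Lambda = \{\lambda \in \Ord : \beta^* < \lambda \text{ for all } \beta < \lambda\}.\]
This is a proper class. It contains $0$, its other elements are limit ordinals, and $D_\beta \in V_\lambda$ whenever $\beta < \lambda \in \Lambda$.

For any set $s$, let $\Pi(s)$ be the product of all the graphs that are elements of $s$. Other elements of $s$ are ignored. A vertex of $\Pi(s)$ is a function $x$ assigning to each graph $H \in s$ a vertex of $H$, and adjacency is defined coordinatewise. For $\kappa \in \Lambda$, a pair $\langle H, x(H)\rangle$ belongs to $V_\kappa$ if and only if $H$ does. This has two consequences. If $s \subset V_\kappa$, then every vertex of $\Pi(s)$ is a subset of $V_\kappa$. And for arbitrary $s$,
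\begin{equation}\label{eq:projection}
x \mapsto x \cap V_\kappa \text{ is the projection homomorphism from $\Pi(s)$ to $\Pi(s \cap V_\kappa)$.}
\end{equation}

A \emph{node} is a pair $(\lambda,s)$ with $\lambda \in \Lambda$ and $s \subset V_\lambda$. A node $(\lambda',t)$ \emph{extends} $(\lambda,s)$ if $\lambda \le \lambda'$ and $s = t \cap V_\lambda$. We call $(\lambda,s)$ \emph{tight} if there is no $\kappa < \lambda$ in $\Lambda$ such that $\Pi(s \cap V_\kappa) \to \Pi(s)$.

To every node we associate a structure $\mathcal{M}(\lambda,s)$. Its universe is $V_{\lambda+1}$, it has a constant interpreted as $s$, and it has the following relations, in which $\beta$ and $\gamma$ are required to be ordinals $\le \lambda$.
\begin{align*}
L(\beta,\gamma) &\iff \beta < \gamma \text{ or } \gamma = \lambda,\\
N(\beta,\gamma) &\iff \gamma = \min(\beta^*,\lambda),\\
R(\beta,x,y) &\iff \beta = \lambda \text{ or } (\rank(x) = \beta \text{ and } x \in y),\\
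S(\beta,x,y) &\iff \beta = \lambda \text{ or } (\rank(x) = \beta \text{ and } x \notin y),\\
T_1(\beta,x) &\iff \beta = \lambda \text{ or $x$ is a vertex of $D_\beta$},\\
T_2(\beta,x,y) &\iff \beta = \lambda \text{ or $x$ is adjacent to $y$ in $D_\beta$},\\
Q_1(\beta,z,x) &\iff \beta \in \Lambda \text{ and $x$ is a vertex of $\Pi(z \cap V_\beta)$},\\
Q_2(\beta,z,x,y) &\iff \beta \in \Lambda \text{ and $x$ is adjacent to $y$ in $\Pi(z \cap V_\beta)$}.
\end{align*}
The structure is connected because $R(\lambda,x,y)$ holds for all $x$ and $y$.

The universe $V_{\lambda+1}$, the relations $R$ and $S$, the restriction maps below, and the idea of coding product graphs all come from Wilson \cite[Section 3]{WilWeak}. His argument excludes unwanted homomorphisms by means of one fixed sequence of products, which exists only when SWVP fails. We divide this task in two. The bad sequence prevents an ordinal from being moved to a larger ordinal below $\lambda$, and the products attached to the constant $s$ prevent it from being moved up to $\lambda$.

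\begin{lem}\label{lem:restriction}
If $(\lambda',t)$ extends $(\lambda,s)$, then the restriction map $r(x) = x \cap V_\lambda$ is a homomorphism from $\mathcal{M}(\lambda',t)$ to $\mathcal{M}(\lambda,s)$.
\end{lem}
\begin{proof}
We have $r(t) = s$, the map $r$ fixes every element of $V_\lambda$, and $r(\beta) = \min(\beta,\lambda)$ for every ordinal $\beta \le \lambda'$.

Suppose that $L(\beta,\gamma)$ holds in the source. If $\gamma \ge \lambda$, then $r(\gamma) = \lambda$. Otherwise $\beta < \gamma < \lambda$ and both ordinals are fixed. So $L$ is preserved. Next suppose that $N(\beta,\gamma)$ holds. If $\beta < \lambda$, then $\gamma = \beta^* < \lambda$ and both ordinals are fixed. Otherwise $r(\beta) = r(\gamma) = \lambda$. So $N$ is preserved.

Consider a tuple in $R$, $S$, $T_1$, or $T_2$ with first entry $\beta$. If $\beta \ge \lambda$, then its image has first entry $\lambda$ and lies in the relation. If $\beta < \lambda$, then the tuple satisfies the second alternative in the definition. In the case of $T_1$ and $T_2$, all its entries are in $V_\lambda$ and are fixed. In the case of $R$ and $S$, the entries $\beta$ and $x$ are fixed, and $x \in y$ is equivalent to $x \in r(y)$ because $x \in V_\lambda$.

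Finally, consider a tuple in $Q_1$ or $Q_2$ beginning with $\beta$ and $z$, and let $\delta = r(\beta) \in \Lambda$. Then $r(z) \cap V_\delta = z \cap V_\delta$. Every vertex $x$ of $\Pi(z \cap V_\beta)$ is a subset of $V_\beta$, so $r(x) = x \cap V_\delta$. Preservation now follows from \eqref{eq:projection}.
\end{proof}

When the target node is tight, there are no other homomorphisms.

\begin{lem}\label{lem:rigid}
Let $(\lambda,s)$ be a tight node, let $(\lambda',t)$ be any node, and let $h$ be a homomorphism from $\mathcal{M}(\lambda',t)$ to $\mathcal{M}(\lambda,s)$. Then $(\lambda',t)$ extends $(\lambda,s)$ and $h$ is the restriction map.
\end{lem}
\begin{proof}
Every ordinal $\beta \le \lambda'$ satisfies $L(\beta,\lambda')$, so $h$ maps ordinals to ordinals. From $L(\lambda',\lambda')$ we get $h(\lambda') = \lambda$. Let $\kappa \le \lambda'$ be the least ordinal with $h(\kappa) = \lambda$. By preservation of $L$, we have $h(\gamma) = \lambda$ whenever $\kappa \le \gamma \le \lambda'$, and $h$ is a strictly increasing map from $\kappa$ into $\lambda$.

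\begin{claim}
The map $h$ fixes every ordinal below $\kappa$. Moreover, $\kappa \le \lambda$ and $\kappa \in \Lambda$.
\end{claim}
\begin{proof}
Let $\beta < \kappa$. Then $\beta \le h(\beta) < \lambda$. By preservation of $T_1$ and $T_2$, the map $h$ restricts to a homomorphism from $D_\beta$ to $D_{h(\beta)}$. Since the sequence is bad, $h(\beta) = \beta$. In particular $\beta < \lambda$, which shows that $\kappa \le \lambda$.

Because $\beta$ is below both $\lambda$ and $\lambda'$, so is $\beta^*$. Preservation of $N$ gives $h(\beta^*) = \beta^* < \lambda$, and hence $\beta^* < \kappa$. Thus $\kappa \in \Lambda$.
\end{proof}

\begin{claim}\label{claim:agree}
For every $y \in V_{\lambda'+1}$ we have $h(y) \cap V_\kappa = y \cap V_\kappa$.
\end{claim}
\begin{proof}
Let $x \in V_\kappa$ and $\beta = \rank(x)$, so that $h(\beta) = \beta \ne \lambda$. For each $y$, either $R(\beta,x,y)$ or $S(\beta,x,y)$ holds. It follows that $\rank(h(x)) = \rank(x)$ and
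\begin{equation}\label{eq:membership}
h(x) \in h(y) \iff x \in y.
\end{equation}
We show by induction on rank that $h$ fixes every $x \in V_\kappa$. All elements of $x$ and of $h(x)$ have rank less than $\rank(x)$. Any set $w$ of such rank is fixed by $h$, so $w \in h(x)$ is equivalent to $w \in x$ by \eqref{eq:membership}. Hence $h(x) = x$. The claim now follows from \eqref{eq:membership}.
\end{proof}

Since $h(t) = s$, Claim \ref{claim:agree} gives $s \cap V_\kappa = t \cap V_\kappa$. Apply preservation of $Q_1$ and $Q_2$ to the tuples beginning with $\kappa$ and $t$. Their images begin with $\lambda$ and $s$, so $h$ restricts to a homomorphism
\[\Pi(s \cap V_\kappa) = \Pi(t \cap V_\kappa) \to \Pi(s).\]
Tightness forces $\kappa = \lambda$. Therefore $\lambda \le \lambda'$ and $s = t \cap V_\lambda$. Finally, every value of $h$ is a subset of $V_\lambda$, so Claim \ref{claim:agree} says that $h(y) = y \cap V_\lambda$ for all $y$.
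\end{proof}

\section{Full embeddings of preordered classes}\label{sec:preorders}

Lemmas \ref{lem:restriction} and \ref{lem:rigid} give a full embedding of the tight nodes, ordered by reverse extension. To embed another preorder $P$, we assign to each $i \in P$ a branch through the tree of nodes. We then represent $p$ by the earliest nodes at which the various branches reveal that $i \le p$. The next lemma makes this precise. It refers to the class $\Lambda$ and the notion of tightness obtained from a fixed bad sequence.

\begin{lem}\label{lem:earliest}
Let $P$ be a preordered class, and let $C$ and $Z$ be class relations with sections $C(i)$ and $Z(p)$ for $i,p \in P$. Write $c_\lambda(i) = C(i) \cap V_\lambda$. Assume that for all $i,p,p' \in P$ and $\lambda \in \Lambda$:
\begin{enumerate}
\item[(a)] if $p \le p'$, then $Z(p) \subset Z(p')$;
\item[(b)] if $c_\lambda(i) \in Z(p)$, then $i \le p$;
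\item[(c)] if $i \le p$ and $p \in V_\lambda$, then $c_\lambda(i) \in Z(p)$;
\item[(d)] if $\lambda$ is least in $\Lambda$ such that $c_\lambda(i) \in Z(p)$, then $(\lambda,c_\lambda(i))$ is tight.
\end{enumerate}
Then $P$ has a full embedding whose values are disjoint unions of structures $\mathcal{M}(\lambda,s)$ indexed by sets of tight nodes.
\end{lem}
\begin{proof}
Let $B(p)$ consist of all nodes $(\lambda,c_\lambda(i))$ where $i \in P$ and $\lambda$ is least in $\Lambda$ such that $c_\lambda(i) \in Z(p)$. By (b) and (c), such a $\lambda$ is at most the first $\lambda_p \in \Lambda$ with $p \in V_{\lambda_p}$. So $B(p)$ is a set, even though there may be a proper class of elements below $p$. Its members are tight by (d).

If $(\lambda,s) \in B(p)$, then $s \in Z(p)$, while $s \cap V_\kappa \notin Z(p)$ for all $\kappa < \lambda$ in $\Lambda$. Hence no member of $B(p)$ extends another. The nodes extended by a given node form a chain, so every node extends at most one member of $B(p)$.

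Suppose that $p \le p'$ and $(\lambda,c_\lambda(i)) \in B(p)$. Then $c_\lambda(i) \in Z(p')$ by (a), so there is a least $\kappa \le \lambda$ in $\Lambda$ with $c_\kappa(i) \in Z(p')$. Thus every member of $B(p)$ extends exactly one member of $B(p')$.

Suppose instead that $p \not\le p'$. By (c), the set $B(p)$ contains a node of the form $(\lambda,c_\lambda(p))$. If it extended a member of $B(p')$, then we would have $c_\kappa(p) \in Z(p')$ for some $\kappa \in \Lambda$, contrary to (b). Thus some member of $B(p)$ extends no member of $B(p')$.

Let $F(p)$ be the disjoint union of the structures $\mathcal{M}(\lambda,s)$ for $(\lambda,s) \in B(p)$. The summands are connected. By Lemmas \ref{lem:restriction} and \ref{lem:rigid}, the homomorphisms from $F(p)$ to $F(p')$ therefore correspond bijectively to the ways of assigning to each member of $B(p)$ a member of $B(p')$ that it extends. There is exactly one such assignment if $p \le p'$, and there is none otherwise.
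\end{proof}

For our first application, we use a counterexample to SWVP to make all the relevant nodes tight.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Clearly (3) implies (1) and (1) implies (2). Assume (2), and let $\langle D_\alpha : \alpha \in \Ord\rangle$ be an order embedding of $\Ord^\op$. Its terms are distinct, so by passing to a subsequence we may assume that their ranks are strictly increasing. Use it as the bad sequence of Section \ref{sec:tree}. Since $\rank(D_\alpha) \ge \alpha$, for $\lambda \in \Lambda$ we have $D_\alpha \in V_\lambda$ if and only if $\alpha < \lambda$.

Let $P$ be a preordered class. Replacing each $p$ by $\langle \emptyset, \{p\}\rangle$, we may assume that no element of $P$ is a graph. Define
\begin{align*}
C(i) &= \{D_\alpha : \alpha \in \Ord\} \cup \{q \in P : i \le q\},\\
Z(p) &= \{s : \text{some } q \in s \cap P \text{ satisfies } q \le p\}.
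\end{align*}
Conditions (a) and (b) of Lemma \ref{lem:earliest} follow from transitivity, and (c) is witnessed by $q = p$.

For (d), we show that every node $(\lambda,c_\lambda(i))$ is tight. Let $\kappa < \lambda$ be in $\Lambda$. The graphs in $c_\kappa(i)$ are the $D_\alpha$ for $\alpha < \kappa$. Choosing a homomorphism from $D_\kappa$ to each of them gives $D_\kappa \to \Pi(c_\kappa(i))$. Since $\kappa + 1 < \lambda$, we also have a projection $\Pi(c_\lambda(i)) \to D_{\kappa+1}$. A homomorphism from $\Pi(c_\kappa(i))$ to $\Pi(c_\lambda(i))$ would therefore give $D_\kappa \to D_{\kappa+1}$, which is impossible. By Lemma \ref{lem:earliest}, $P$ has a full embedding.
\end{proof}

In our second application there need not be a branch consisting of tight nodes. Tightness comes instead from the minimality in condition (d).

\begin{prop}\label{prop:hom-order}
If there is a bad sequence, then the homomorphism order has a full embedding and VP fails.
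\end{prop}
\begin{proof}
Let $P$ be the homomorphism order, and for graphs $G$ and $K$ define
\[ C(G) = \{H : \text{$H$ is a graph and } G \to H\}, \qquad Z(K) = \{s : \Pi(s) \to K\}.\]
Condition (a) of Lemma \ref{lem:earliest} is clear. By the Axiom of Choice we have $G \to \Pi(c_\lambda(G))$ for every $\lambda$, which gives (b). If $G \to K$ and $K \in V_\lambda$, then $K$ is a factor of $\Pi(c_\lambda(G))$, which gives (c). For (d), let $\lambda$ be least in $\Lambda$ such that $\Pi(c_\lambda(G)) \to K$. If $\kappa < \lambda$ is in $\Lambda$ and $\Pi(c_\kappa(G)) \to \Pi(c_\lambda(G))$, then $\Pi(c_\kappa(G)) \to K$, contradicting minimality. So the lemma provides a full embedding of $P$.

The complete loopless graphs on the cardinals $\aleph_\alpha$ form an order embedding of $\Ord$. They are pairwise inequivalent in $P$, so they are represented by distinct sets of tight nodes. Hence the tight nodes form a proper class. Expand $\mathcal{M}(\lambda,s)$ by the relation $\ne$ for each tight node $(\lambda,s)$. By Lemma \ref{lem:rigid}, every homomorphism among the expanded structures is an injective restriction map. For $\lambda < \lambda'$ the restriction map from $V_{\lambda'+1}$ to $V_{\lambda+1}$ identifies $\lambda$ with $\lambda'$, so only identity homomorphisms remain. Thus VP fails.
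\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Assume (1). By Lemma \ref{lem:bad} and Proposition \ref{prop:hom-order}, the homomorphism order has a full embedding $F$. Send every homomorphism from $G$ to $H$ to the unique homomorphism from $F(G)$ to $F(H)$. Uniqueness ensures that this is a functor, so (2) holds. Composing an order embedding with $F$ shows that (2) implies (3). Since $\Ord$ has an order embedding, (3) implies (4).

Assume (4), and let $\langle G_p : p \in P\rangle$ be a full embedding of a partially ordered proper class. By Proposition \ref{prop:hom-order} it suffices to find a bad sequence. The graphs $G_p$ are pairwise nonisomorphic, so their cardinalities are unbounded. Call a pair $\langle p,x\rangle$ \emph{new at $\gamma$} if $x$ is a vertex of $G_p$ that is not in the range of any homomorphism from $G_q$ to $G_p$ with $q \in P \cap V_\gamma$. There is at most one such homomorphism for each $q$, so a pair new at $\gamma$ is obtained from any $G_p$ of cardinality greater than $\sum_{q \in P \cap V_\gamma} |G_q|$.

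Recursively define an increasing sequence $\langle \gamma_\alpha : \alpha \in \Ord\rangle$ such that for every $\alpha$ some pair $\langle p,x\rangle$ with $p \in V_{\gamma_{\alpha+1}}$ is new at $\gamma_\alpha$. Let $D_\alpha$ be the disjoint union of the pointed graphs $(G_p,x)$ over all such pairs, expanded by the relation of belonging to the same summand. If $\alpha < \beta$, then a homomorphism from $D_\alpha$ to $D_\beta$ would restrict to a homomorphism $(G_q,y) \to (G_p,x)$ where $q \in V_{\gamma_\beta}$ and $\langle p,x\rangle$ is new at $\gamma_\beta$. This is a contradiction, so the sequence is bad.
\end{proof}

\section{Order embeddings and elementary embeddings}\label{sec:criterion}

In this section we prove Theorem \ref{thm:criterion}. We will use the following result, which presents extenders as homomorphisms.

\begin{lem}[Wilson {\cite[Section 2]{WilStrength}}]\label{lem:extender}
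There is a countable finitary signature and a definable assignment of a structure $\mathscr{P}_X$ to each transitive set $X$ with the following properties. The universe of $\mathscr{P}_X$ is $\powerset(X^{<\omega})$, intersection is one of its operations, and for all transitive sets $X$ and $Y$:
\begin{enumerate}
\item if $Y \subset X$, then $a \mapsto a \cap Y^{<\omega}$ is a homomorphism from $\mathscr{P}_X$ to $\mathscr{P}_Y$;
\item for every homomorphism $h$ from $\mathscr{P}_X$ to $\mathscr{P}_Y$ there is an elementary embedding $j : V \to M$ such that $Y \subset j(X)$ and $h(a) = j(a) \cap Y^{<\omega}$ for all $a \subset X^{<\omega}$.
\end{enumerate}
\end{lem}

The first half of the proof below adapts the argument in \cite{WilStrength} that ``Ord is Woodin'' implies SWVP. The second half combines Lemma \ref{lem:extender} with disjoint unions like those of Section \ref{sec:preorders}.

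\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\langle G_p : p \in P\rangle$ be an order embedding, and put $A(p) = G_p$. Suppose that $j : V \to M$ is elementary and that $p,q \in P$ satisfy $j(A)(q) = A(q)$ and $j(p) \le_{j(P)} q$. By elementarity, applied to the restriction of $A$ to a sufficiently large subset of $P$, there is a homomorphism in $M$ from $j(A)(j(p)) = j(G_p)$ to $j(A)(q) = G_q$. It is a homomorphism in $V$ as well. Also $j$ restricts to a homomorphism from $G_p$ to $j(G_p)$. Hence $G_p \to G_q$, and so $p \le q$. Thus $A$ witnesses that Ord is not $P$-Woodin.

Conversely, let $A$ witness that Ord is not $P$-Woodin. Let $\Gamma$ be the proper class of limit ordinals $\lambda$ such that $A(q) \in V_\lambda$ for all $q \in P \cap V_\lambda$. For $p \in P$, let $\lambda_p$ be the least $\lambda \in \Gamma$ with $p \in V_\lambda$. For $i \in P$, put
\[u_\lambda(i) = \{q \in P \cap V_\lambda : i \le q\}.\]
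Given $\lambda \in \Gamma$ and $u \subset V_\lambda$, let $\mathcal{N}(\lambda,u)$ be the expansion of $\mathscr{P}_{V_\lambda}$ by two constants, naming the sets of one-term sequences from $A \cap V_\lambda$ and from $u$. It is connected because it has a total binary operation. Define
\[ I(p) = \{(\lambda,u_\lambda(i)) : \lambda \in \Gamma,\ \lambda \le \lambda_p,\ i \in P, \text{ and some $q \in u_\lambda(i)$ satisfies $q \le p$}\}.\]
This is a set. Let $G_p$ be the disjoint union of the structures $\mathcal{N}(\lambda,u)$ for $(\lambda,u) \in I(p)$.

Suppose that $p \le r$ and $(\lambda,u_\lambda(i)) \in I(p)$. Then $i \le r$. If $\lambda \le \lambda_r$, the same pair belongs to $I(r)$. Otherwise $(\lambda_r,u_{\lambda_r}(i)) \in I(r)$, as witnessed by $r$ itself, and Lemma \ref{lem:extender}(1) gives a homomorphism from $\mathcal{N}(\lambda,u_\lambda(i))$ to $\mathcal{N}(\lambda_r,u_{\lambda_r}(i))$. Every summand of $G_p$ thus maps to $G_r$, so $G_p \to G_r$.

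Now suppose that $G_p \to G_r$. The summand $\mathcal{N}(\lambda_p,u_{\lambda_p}(p))$ of $G_p$ maps to $\mathcal{N}(\lambda,v)$ for some $(\lambda,v) \in I(r)$. By Lemma \ref{lem:extender}(2) and preservation of the two constants, there is an elementary embedding $j : V \to M$ such that
\[ j(A \cap V_{\lambda_p}) \cap V_\lambda = A \cap V_\lambda \qquad\text{and}\qquad j(u_{\lambda_p}(p)) \cap V_\lambda = v.\]
Take $q \in v$ with $q \le r$. Since $\lambda \in \Gamma$, the pair $\langle q,A(q)\rangle$ lies in $V_\lambda$, so the first equation gives $j(A)(q) = A(q)$. The second equation gives $j(p) \le_{j(P)} q$. By the choice of $A$ we have $p \le q$, and hence $p \le r$. Therefore $\langle G_p : p \in P\rangle$ is an order embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
If VP holds, then $P$ has no full embedding by Theorem \ref{thm:unique}. If VP fails, then by Theorems \ref{thm:unique} and \ref{thm:criterion} it has one exactly when Ord is not $P$-Woodin. The implication to WVP is part of Theorem \ref{thm:universal}.
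\end{proof}

\begin{rem}\label{rem:Woodin}
Following \cite{WilStrength}, a cardinal $\kappa$ is \emph{$\beta$-$C$-strong} if it is the critical point of some $j : V \to M$ with $V_\beta \subset M$ and $j(C) \cap V_\beta = C \cap V_\beta$. ``Ord is Woodin'' means that for every class $C$, some $\kappa$ is $\beta$-$C$-strong for all $\beta$. We check directly that this is the same as saying that Ord is $\Ord^\op$-Woodin.

Given a function $A$ on $\Ord$, let $\kappa$ be $\beta$-$A$-strong for all $\beta$, and take $\beta$ so large that $\langle \kappa+1, A(\kappa+1)\rangle \in V_\beta$. A corresponding embedding $j$ satisfies our definition with $p = \kappa$ and $q = \kappa+1$.

Conversely, suppose that $C$ is a counterexample to ``Ord is Woodin.'' For each ordinal $q$, let $\beta$ be least such that no $\kappa \le q$ is $\beta$-$C$-strong, and put $A(q) = \langle V_\beta, C \cap V_\beta\rangle$. If $j(A)(q) = A(q)$, then $V_\beta \subset M$ and $j(C) \cap V_\beta = C \cap V_\beta$, so $j$ fixes every ordinal $\le q$. Hence there is no $p$ with $p < q \le j(p)$.
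\end{rem}

\section{Full embeddings of categories}\label{sec:categories}

To embed a category, we attach to every finite sequence in each object a graph representing its type.

\begin{lem}\label{lem:types}
Let $U : \mathscr{K} \to \Set$ be a closed faithful functor. If $P_U$ has a full embedding, then so does $\mathscr{K}$.
\end{lem}
\begin{proof}
Let $\langle X,a\rangle \mapsto E_{X,a}$ be a full embedding of $P_U$. For an object $X$ we define a structure $F(X)$ whose universe is the disjoint union of three parts, each marked by a unary relation. They are the set $UX$, the set $(UX)^{<\omega}$, and the vertex set of the disjoint union of the graphs $E_{X,a}$ for $a \in (UX)^{<\omega}$. The remaining relations are as follows:
\begin{itemize}
\item for each $n < \omega$, a unary relation marking the sequences of length $n$;
\item for each $k < \omega$, a binary relation linking every sequence $a$ of length greater than $k$ to the point $a(k)$;
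\item a binary relation linking every vertex of $E_{X,a}$ to $a$;
\item the adjacency relation on the third part.
\end{itemize}

A homomorphism from $F(X)$ to $F(Y)$ restricts to a function $h : UX \to UY$. It must send each sequence $a$ to $h \circ a$, and it must map $E_{X,a}$ homomorphically into $E_{Y,h \circ a}$. Conversely, any such data define a homomorphism. Therefore a function $h : UX \to UY$ has at most one extension to a homomorphism, and it has one if and only if $\langle X,a\rangle \le \langle Y,h \circ a\rangle$ for all $a$. Since $U$ is closed and faithful, this happens if and only if $h = Uf$ for a unique $f : X \to Y$. Let $F(f)$ be the extension of $Uf$. Uniqueness of extensions makes $F$ a functor, and we have shown that it is full and faithful.
\end{proof}

\begin{lem}\label{lem:necessary}
If $\mathscr{K}$ has a full embedding, then it has a closed faithful functor $U$ to $\Set$ such that $P_U$ has an order embedding.
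\end{lem}
\begin{proof}
Let $F$ be a full embedding and let $UX$ be the vertex set of $F(X)$. A function that agrees with a graph homomorphism on each finite set preserves adjacency. Since $F$ is full and faithful, $U$ is closed and faithful.

Given $\langle X,a\rangle$ with $a$ of length $n$, mark the vertices of $F(X)$ by a unary relation and add one new point $*$. For every $m<\omega$ add an $(m+1)$-ary relation, which is empty if $m \ne n$ and has the single element $\langle *,a(0),\ldots,a(n-1)\rangle$ if $m = n$. The structure obtained from $\langle X,a\rangle$ maps to the one obtained from $\langle Y,b\rangle$ exactly when some homomorphism from $F(X)$ to $F(Y)$ carries $a$ to $b$. By fullness, this means that $\langle X,a\rangle \le \langle Y,b\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:categories}]
For (1), necessity follows from Lemma \ref{lem:necessary} and Theorem \ref{thm:criterion}. Conversely, let $U$ be closed and faithful, and suppose that Ord is not $P_U$-Woodin. Then $P_U$ has an order embedding by Theorem \ref{thm:criterion} and a full embedding by Theorem \ref{thm:unique}, so Lemma \ref{lem:types} applies.

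For (2), if WVP fails then every type preorder has a full embedding by Theorem \ref{thm:universal}, and the characterization follows from Lemmas \ref{lem:types} and \ref{lem:necessary}. Conversely, the constant functor from $\Ord^\op$ to a singleton is closed and faithful, so the characterization implies that WVP fails.
\end{proof}

For Theorem \ref{thm:HK} we need a way to produce closed functors. In the next proof we record a pair of morphisms with a common domain by the relation that it induces between the codomains. This device is familiar from the work of Isbell \cite{Isb} on concreteness. We combine it with truncation at an earliest stage, as in Lemma \ref{lem:earliest}.

\begin{prop}\label{prop:closed}
Every concretizable category with nonmeasurable hom-sets has a closed faithful functor to $\Set$.
\end{prop}
\begin{proof}
Let $U : \mathscr{K} \to \Set$ be faithful. For each object $W$, let $\mu_W$ be the least infinite cardinal such that all $\mu_W$-complete ultrafilters on all the sets $\Hom(X,W)$ are principal. For a morphism $g : X \to Z$, let $\ell(g)$ be the least rank of an object through which $g$ factors. Then $\ell(g) \le \rank(Z)$, and $\ell(kg) \le \ell(g)$ whenever $kg$ is defined. For $f : X \to W$ and $g : X \to Z$, put
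\[\rho(f,g) = \{\langle Uf(x), Ug(x)\rangle : x \in UX\} \subset UW \times UZ.\]
We identify functions with their sets of ordered pairs. By faithfulness, for every $k : W \to Z$,
\begin{equation}\label{eq:factor}
g = kf \iff \rho(f,g) \subset Uk.
\end{equation}

A \emph{coloring} at $X$ is a function $\tau$ defined on a set of morphisms with domain $X$, such that $\tau(f) < \mu_W$ when $f$ has codomain $W$. For all other morphisms with domain $X$ we set $\tau(f) = 0$. The empty coloring is denoted by $0$. For $g : X \to Z$ and a coloring $\tau$ at $X$, define the \emph{trace}
\[\tr(g,\tau) = \{\langle W,\rho(f,g),\tau(f)\rangle : \text{$W$ is an object, } \rank(W) \le \ell(g), \text{ and } f : X \to W\}.\]
Let $\Phi(Z)$ consist of all traces of morphisms with codomain $Z$. This is a set, because every such trace consists of triples $\langle W,\rho,\xi\rangle$ with $\rank(W) \le \rank(Z)$, $\rho \subset UW \times UZ$, and $\xi < \mu_W$.

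\begin{claim}
For $k : Z \to Z'$, the rule $\Phi(k)(\tr(g,\tau)) = \tr(kg,\tau)$ is well defined, and it makes $\Phi$ a functor.
\end{claim}
\begin{proof}
For $\rho \subset UW \times UZ$ write $k\rho = \{\langle w,Uk(z)\rangle : \langle w,z\rangle \in \rho\}$, so that $k\rho(f,g) = \rho(f,kg)$. We have $\ell(kg) \le \ell(g)$. By \eqref{eq:factor}, therefore, $\ell(kg)$ is the least rank of an object $W$ for which there are a triple $\langle W,\rho,\xi\rangle \in \tr(g,\tau)$ and a morphism $k' : W \to Z'$ with $k\rho \subset Uk'$. Thus $\ell(kg)$ is determined by $k$ and $\tr(g,\tau)$. Hence so is
\[\tr(kg,\tau) = \{\langle W,k\rho,\xi\rangle : \langle W,\rho,\xi\rangle \in \tr(g,\tau) \text{ and } \rank(W) \le \ell(kg)\}.\]
Preservation of identities and composition is immediate from the rule.
\end{proof}

Let $U'$ be the disjoint union of the functors $U$ and $\Phi$. It is faithful, and we will show that it is closed. Let $\theta : U'X \to U'Y$ be a function such that for every finite $a \subset U'X$ the set
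\[ S_a = \{f \in \Hom(X,Y) : U'f \restriction a = \theta \restriction a\}\]
is nonempty. Since $S_a \cap S_b = S_{a \cup b}$, there is an ultrafilter $\mathcal{U}$ on $\Hom(X,Y)$ containing all of these sets. It suffices to prove that $\mathcal{U}$ is principal, for then its generator $f$ satisfies $U'f = \theta$.

For every coloring $\tau$ at $X$ we have $\Phi(f)(\tr(\id_X,\tau)) = \tr(f,\tau)$. Consequently,
\begin{equation}\label{eq:constant}
\text{the function $f \mapsto \tr(f,\tau)$ is constant on a set in $\mathcal{U}$.}
\end{equation}
Take $S \in \mathcal{U}$ on which $\tr(f,0)$ has a constant value $e$. Fix $f_0 \in S$ and factor it as $f_0 = kf_0'$, where $f_0' : X \to W$, $k : W \to Y$, and $\rank(W) = \ell(f_0)$. The triple $\langle W,\rho(f_0',f_0),0\rangle$ belongs to $e$, and its middle entry is contained in $Uk$. Since $e = \tr(f,0)$ for each $f \in S$, it follows from \eqref{eq:factor} that
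\begin{equation}\label{eq:through-k}
\text{every $f \in S$ satisfies $\rank(W) \le \ell(f)$ and $f = kf'$ for some $f' : X \to W$.}
\end{equation}

\begin{claim}
The ultrafilter $\mathcal{U}$ is $\mu_W$-complete.
\end{claim}
\begin{proof}
It suffices to show that every function $c : S \to \nu$ with $\nu < \mu_W$ is constant on a set in $\mathcal{U}$. Define a coloring by $\tau(f') = c(kf')$ for those $f' : X \to W$ such that $kf' \in S$. Let $f \in S$. By \eqref{eq:through-k}, the trace $\tr(f,\tau)$ contains a triple $\langle W,\rho,\xi\rangle$ with $\rho \subset Uk$. By \eqref{eq:factor}, every such triple comes from a morphism $f'$ with $kf' = f$, and so it has $\xi = c(f)$. Thus $c(f)$ is determined by $\tr(f,\tau)$, and the claim follows from \eqref{eq:constant}.
\end{proof}

By \eqref{eq:through-k} and the Axiom of Choice, there is an injection from $S$ into $\Hom(X,W)$. It carries $\mathcal{U}$ to a $\mu_W$-complete ultrafilter on $\Hom(X,W)$, which is principal by the definition of $\mu_W$. Hence $\mathcal{U}$ is principal.
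\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
If WVP fails, apply Proposition \ref{prop:closed} and Theorem \ref{thm:categories}(2). Conversely, $\Ord^\op$ is concretizable and each of its hom-sets has at most one element, so the stated embedding property implies that WVP fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARInj}
J.~Ad\'{a}mek and J.~Rosick\'{y}, \emph{On injectivity in locally presentable categories}, Trans. Amer. Math. Soc. \textbf{336} (1993), 785--804.

\bibitem{ARBook}
J.~Ad\'{a}mek and J.~Rosick\'{y}, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{ART}
J.~Ad\'{a}mek, J.~Rosick\'{y}, and V.~Trnkov\'{a}, \emph{Are all limit-closed subcategories of locally presentable categories reflective?}, Lecture Notes in Math. 1348, Springer, 1988, 1--18.

\bibitem{BagWil}
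J.~Bagaria and T.~M. Wilson, \emph{The Weak Vop\v{e}nka Principle for definable classes of structures}, J. Symb. Log. \textbf{88} (2023), 145--168.

\bibitem{CasGut}
C.~Casacuberta and J.~J. Guti\'{e}rrez, \emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

\bibitem{Hed}
Z.~Hedrl\'{\i}n, \emph{On universal partly ordered sets and classes}, J. Algebra \textbf{11} (1969), 503--509.

\bibitem{HedPul}
Z.~Hedrl\'{\i}n and A.~Pultr, \emph{On full embeddings of categories of algebras}, Illinois J. Math. \textbf{10} (1966), 392--406.

\bibitem{Isb}
J.~R. Isbell, \emph{Two set-theoretical theorems in categories}, Fund. Math. \textbf{53} (1963), 43--49.

\bibitem{KucPul}
L.~Ku\v{c}era and A.~Pultr, \emph{Non-algebraic concrete categories}, J. Pure Appl. Algebra \textbf{3} (1973), 95--102.

\bibitem{Nes}
J.~Ne\v{s}et\v{r}il, \emph{On universality of set systems}, KAM-DIMATIA Series, preprint 491, Charles University, Prague, 2000.

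\bibitem{OsiWil}
J.~Osinski and T.~M. Wilson, \emph{Model theory of class-sized logics}, arXiv:2604.21678.

\bibitem{PulTrn}
A.~Pultr and V.~Trnkov\'{a}, \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}, North-Holland, 1980.

\bibitem{WilWeak}
T.~M. Wilson, \emph{Weak Vop\v{e}nka's Principle does not imply Vop\v{e}nka's Principle}, Adv. Math. \textbf{363} (2020); arXiv:1909.09333.

\bibitem{WilStrength}
T.~M. Wilson, \emph{The large cardinal strength of Weak Vop\v{e}nka's Principle}, J. Math. Log. \textbf{22} (2022); arXiv:1907.00284.

\end{thebibliography}

\end{document}
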